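# Irreducibility and classification of Jones representations of Thompson's group F

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Jones' vacuum representation of Thompson's group $F$ is irreducible for every irreducible subfactor planar algebra and every normalized 2-box. The same holds for every isometry $X\to X\otimes X$ with $X$ simple in a rigid C\*-tensor category. We also determine the commutant of $F$ on the whole inductive limit, for every module. For the Temperley–Lieb–Jones family, with arbitrary complex parameters, we classify the representations up to equivalence and determine all vacuum stabilizers. This answers the three questions of Aiello, Brothier and Conti.

## 1. Introduction

### The representations

Let $\mathcal C$ be a strict rigid C\*-2-category with simple units, for example a subfactor planar algebra or a rigid C\*-tensor category with simple unit. We call its 1-morphisms *objects* and multiply them by juxtaposition. We call its 2-morphisms *morphisms*.

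Morphism spaces are finite dimensional. There is a faithful positive trace $\operatorname{Tr}$, compatible with left and right partial traces [LR]. We put $\langle x,y\rangle=\operatorname{Tr}(y^*x)$ and write $\|\cdot\|_2$ for the associated norm.

Fix a **simple** object $X$, an object $G$, and an isometry
$$R:X\to XGX .$$
The planar algebra construction of [J1] is the case where $X$ is one strand and $G=\bar X$. Simplicity of $X$ then means that the planar algebra is irreducible. The construction of [J2, J3] is the case $G=\mathbf 1$.

Put $X_n=X(GX)^{n-1}$, $1_n=1_{X_n}$ and $x\odot y=x\otimes 1_G\otimes y$. A factor $1_0$ is to be omitted. Put $R_i=1_{i-1}\odot R\odot 1_{n-i}:X_n\to X_{n+1}$.

Replacing each caret of a binary forest $f$, with $k$ roots and $n$ leaves, by $R$ gives an isometry $\Phi(f):X_k\to X_n$. We write $pf$ for the forest $p$ grafted on the leaves of $f$, and $|^k$ for the forest of $k$ trivial trees. Vertices of trees are identified with standard dyadic intervals. The element $t/s\in F$ maps the leaves of $s$ affinely onto those of $t$.

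A *module* $V$ is a sequence of Hilbert spaces $V_n$ with linear maps $\operatorname{Hom}(X_m,X_n)\to B(V_m,V_n)$ preserving identities, composition and adjoints. An example is $V^W_n=\operatorname{Hom}(W,X_n)$, with the inner product above divided by $\operatorname{Tr}(1_W)$.

Let $H$ be the Hilbert space inductive limit of the vectors $[t,v]$, where $t$ is a tree with $n$ leaves and $v\in V_n$, subject to $[t,v]=[pt,\Phi(p)v]$. Jones' representation $\pi=\pi_V$ on $H$ is defined by
$$\pi(t/s)[ps,v]=[pt,v].$$
Let $P_t$ be the projection onto $[t,V_n]$. These projections increase to $1$.

The *vacuum representation* is the subrepresentation of $\pi_{V^X}$ generated by $\Omega=[\,|\,,1_X]$. Its vacuum coefficient is the scalar
$$\varphi(t/s)=\Phi(t)^*\Phi(s).$$

In the Temperley–Lieb–Jones planar algebra $\mathrm{TLJ}(\delta)$, with $\delta\in\{2\cos(\pi/k):k\ge4\}\cup[2,\infty)$, the space $\operatorname{Hom}(X,X\bar XX)$ has the basis $A=|\,\cup$, $B=\cup\,|$. The isometries are
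$$R=aA+bB,\qquad a,b\in\mathbb C,\qquad \delta(|a|^2+|b|^2)+a\bar b+\bar ab=1 .$$
Their vacuum representations are the representations $\pi^\delta_{a,b}$ of [ABC]. They are trivial when $ab=0$.

### Previous results

Aiello, Brothier and Conti [ABC] proved that $\pi^\delta_{a,b}$ has no finite type component when $a,b$ are real and nonzero. They distinguished three equivalence classes. For the chromatic choice $b/a=-1/\delta$, they showed that the stabilizer of $\Omega$ is trivial when $\delta^2\in\{3,(5+\sqrt5)/2,4\}$ or $\delta^2>4.63$. They asked:

1. whether the chromatic stabilizer is trivial at the remaining values $\delta\neq\sqrt2$;
2. whether $\pi^\delta_{a,b}$ is always irreducible;
3. whether the family has infinitely many equivalence classes.

Jones [J3] suggested that all the representations of [J1, J2] might be irreducible. To my knowledge, the best results in this direction are the following.

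* Golan and Sapir [GS] proved irreducibility for the chromatic choice at $\delta=\sqrt2$. That representation is $\ell^2(F/\vec F)$, where $\vec F$ is Jones' oriented subgroup.
* Jones [J3] treated the trivalent vertex of the quantum $SO(3)$ categories. He proved that the representations generated by the cup vector, with $W=\mathbf 1$, are irreducible and pairwise inequivalent. His weak limit argument, recalled in (9) below, shows that $\varphi$ is an invariant of the representation. Combined with the coefficient formulas of [ABC], it already separates uncountably many of the $\pi^\delta_{a,b}$.
* For the same vertex, Aiello and Nagnibeda [AN] proved that the vacuum representation is irreducible at loop value $2$. Aiello [A] recently proved irreducibility and pairwise inequivalence at all loop values $\ge2$.

The proofs in [J3, A] use rotation invariance of this vertex, which gives fixed vectors for certain elements of $F$.

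### New results

Our first theorem needs no symmetry of $R$ and no skein relation.

**Theorem A.** *Let $X$ be simple and let $R:X\to XGX$ be any isometry.*

1. *For every module $V$ and every tree $t$, we have $P_t\in\pi_V(F)''$.*
2. *The vacuum representation is irreducible.*
3. *The intertwiners $\pi_V\to\pi_{V'}$ are exactly the maps $[t,v]\mapsto[t,T_nv]$, where the operators $T_n:V_n\to V'_n$ are uniformly bounded and commute with all $R_i$ and $R_i^*$.*
4. *If every $V_n$ is finite dimensional, then $\pi_V$ is a direct sum of irreducible representations, each with finite multiplicity.*

In $\mathrm{TLJ}(\delta)$, let $W$ be a simple subobject of some $X_n$, that is, a nonzero Jones–Wenzl idempotent on an odd number of strands. Write $\pi^{\delta,W}_{a,b}=\pi_{V^W}$ for the representation on the whole inductive limit.

**Theorem B.** *Consider complex parameters with $ab\ne0$.*

1. *Every $\pi^{\delta,W}_{a,b}$ is irreducible. In particular, $\Omega$ is cyclic in the whole inductive limit, and $\pi^\delta_{a,b}=\pi^{\delta,X}_{a,b}$.*
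2. *We have $\pi^{\delta,W}_{a,b}\cong\pi^{\delta',W'}_{a',b'}$ if and only if $\delta=\delta'$, $b/a=b'/a'$ and $W\cong W'$.*
3. *Suppose that $(\delta,b/a)$ is neither $(\sqrt2,-1/\sqrt2)$ nor $(\sqrt2,-\sqrt2)$. Then $|\varphi(g)|<1$ for all $g\ne1$, so the stabilizer of $\Omega$ is trivial. Moreover, no $\pi^{\delta,W}_{a,b}$ is induced from a finite dimensional representation of a subgroup.*

At the two excluded parameters, the stabilizers are known to be $\vec F$ and its mirror image [J1, ABC].

A remark in [ABC] also asks whether $\ell^2(F/\vec F)$ weakly contains the trivial representation.

**Theorem C.** *In the setting of Theorem A, suppose that the vacuum representation is infinite dimensional. If, for some module $V$, there is a state on $B(H)$ invariant under conjugation by $\pi_V(F)$, then $F$ is amenable.*

By the recent preprint [O], with an exposition in [KL], $F$ is not amenable. Hence none of these representations has almost invariant vectors, and $\vec F$ is not co-amenable in $F$. This consequence is our only use of [O].

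Following Jones [J3], we construct projections in $\pi(F)''$ from weak limits. As in Aiello [A], we multiply two operators attached to overlapping intervals. There are two new ingredients. One is a weak limit that opens an endpoint into a new interval (Lemma 4). The other is a trace argument showing that the product can be made nonzero for every $R$ (Section 3).

## 2. Transfer operators

Reversing the order of tensor products preserves our hypotheses. Every statement below therefore has a *mirror* version, with left and right exchanged.

Let $u:X\to XZ$ be a morphism and write $u^*u=c1_X$. The partial trace of $uu^*$ over $Z$ is a scalar, because $X$ is simple. Comparing traces shows that it equals $c1_X$. Therefore
$$\operatorname{Tr}\big((1_Y\otimes u)^*(x\otimes1_Z)(1_Y\otimes u)\big)=c\operatorname{Tr}(x),\qquad x\in\operatorname{End}(YX).\tag{1}$$

Define $\Lambda$ on each space $\operatorname{Hom}(XZ,XZ')$, and $\Lambda'$ on each space $\operatorname{Hom}(YX,Y'X)$, by
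$$\Lambda(x)=(R^*\otimes1_{Z'})(1_{XG}\otimes x)(R\otimes1_Z),$$
$$\Lambda'(x)=(1_{Y'}\otimes R^*)(x\otimes1_{GX})(1_Y\otimes R).$$
Both maps commute with adjoints. On endomorphisms they are unital and positive, and they preserve the trace by (1) and its mirror. Every morphism $1_X\otimes w$ is $\Lambda$-fixed, and every morphism $w\otimes1_X$ is $\Lambda'$-fixed.

Let $r_j$ be the right comb with $j$ carets, obtained by repeatedly splitting the last leaf. Let $\ell_j$ be the left comb. For $x:X_m\to X_n$, induction gives
$$\begin{aligned}\Lambda^j(x)&=(\Phi(r_j)^*\odot1_{n-1})(1_j\odot x)(\Phi(r_j)\odot1_{m-1}),\\ \Lambda'^j(x)&=(1_{n-1}\odot\Phi(\ell_j)^*)(x\odot1_j)(1_{m-1}\odot\Phi(\ell_j)).\end{aligned}\tag{2}$$

**Lemma 1.**

(a) *$\Lambda$ is a contraction for $\|\cdot\|_2$. The Cesàro means of its powers converge to the orthogonal projection $E$ onto its fixed space.*

(b) *A morphism $x$ is $\Lambda$-fixed if and only if $(1_{XG}\otimes x)(R\otimes1_Z)=(R\otimes1_{Z'})x$.*

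(c) *We have $E(x\otimes1)=E(x)\otimes1$. If $z,z'$ are $\Lambda$-fixed, then $E(zxz')=zE(x)z'$.*

(d) *If $\rho\ge0$, then $E(\rho)\ge0$, and $E(\rho)v=0$ implies $\rho v=0$ for any morphism $v$.*

(e) *If $x:YX\to Y'X$ is $\Lambda'$-fixed and $z:XZ\to XZ'$ is $\Lambda$-fixed, then*
$$(x\otimes1_{Z'})(1_Y\otimes z)=(1_{Y'}\otimes z)(x\otimes1_Z).$$

We write $E'$ for the corresponding projection for $\Lambda'$.

*Proof.* Put $\tilde x=(1_{XG}\otimes x)(R\otimes1_Z)$. Then $\|\tilde x\|_2^2=\operatorname{Tr}\Lambda(x^*x)=\|x\|_2^2$, and $\Lambda(x)=(R^*\otimes1)\tilde x$. So $\Lambda$ is a contraction, and (a) follows from the mean ergodic theorem.

Part (b) follows from the identity
$$\|\tilde x-(R\otimes1)x\|_2^2=2\|x\|_2^2-2\operatorname{Re}\langle\Lambda x,x\rangle$$
in one direction, and by applying $R^*\otimes 1$ in the other.

By (b) and its adjoint, $\Lambda(zxz')=z\Lambda(x)z'$ for fixed $z,z'$. Also $\Lambda(x\otimes1)=\Lambda(x)\otimes1$. Averaging gives (c).

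For (d), positivity of $E$ is clear. The fixed endomorphisms form a finite dimensional unital $*$-algebra, so the kernel projection $\kappa$ of $E(\rho)$ is fixed. Then $\operatorname{Tr}(\kappa\rho\kappa)=\operatorname{Tr}(\kappa E(\rho)\kappa)=0$, whence $\rho\kappa=0$.

For (e), compose either side with the isometry $1_{Y'}\otimes R\otimes1_{Z'}$. By (b) and its mirror, the result in both cases is $(x\otimes1_G\otimes z)(1_Y\otimes R\otimes1_Z)$. ∎

## 3. Non-vanishing

**Lemma 2.** *Let $m\in\operatorname{End}(X_2)$ be $\Lambda$-fixed, with $mR\ne0$. Then $(m\odot1_k)E(\Phi(\ell_{k+1}))\ne0$ for some $k\ge0$.*

*Proof.* Put $u=mR$, so that $u^*u=c1_X$ with $c>0$. Put
$$u_k=(u\odot1_k)\Phi(\ell_k)=(m\odot1_k)\Phi(\ell_{k+1}).$$
By Lemma 1(c), we must show that some $E(u_k)$ is nonzero. Suppose that they all vanish.

Choose $\mathrm{ev}:\bar XX\to\mathbf 1$ and $\mathrm{coev}:\mathbf 1\to X\bar X$ with $(1_X\otimes\mathrm{ev})(\mathrm{coev}\otimes1_X)=1_X$. Set
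$$Y=X\bar X,\qquad \mu=1_X\otimes\mathrm{ev}\in\operatorname{Hom}(YX,X),\qquad \nu=E'(\mu).$$
The morphism $\mathrm{coev}^*\otimes1_X$ is $\Lambda'$-fixed, and its inner product with $\mu$ is $\operatorname{Tr}(1_X)\ne0$. Hence $\nu\ne0$.

For $v:X\to XZ$, define an operator on $\operatorname{Hom}(YX,X)$ by
$$\Gamma_v(x)=v^*(x\otimes1_Z)(1_Y\otimes v).$$
Then $\Gamma_R=\Lambda'$ and $\Gamma_{(v\otimes1)v'}=\Gamma_{v'}\Gamma_v$. In particular, $\Gamma_{u_k}=\Lambda'^k\Gamma_u$. Moreover,
$$\Gamma_v(\mu)\mu^*=v^*(1_X\otimes w),\qquad\text{where } w=(\mathrm{ev}\otimes1_Z)(1_{\bar X}\otimes v)\,\mathrm{ev}^*:\mathbf 1\to Z .$$
Since $1_X\otimes w$ is $\Lambda$-fixed, taking traces gives
$$\langle\Gamma_v(\mu),\mu\rangle=\langle1_X\otimes w,v\rangle=\langle1_X\otimes w,E(v)\rangle .$$
Taking $v=u_k$, we get $\langle\Lambda'^k\Gamma_u(\mu),\mu\rangle=0$ for all $k$. Averaging over $k$ yields
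$$\langle\Gamma_u(\mu),\nu\rangle=0.\tag{3}$$

On the other hand, the mirror of Lemma 1(b), followed by Lemma 1(e), gives
$$u\nu=m(\nu\otimes1_{GX})(1_Y\otimes R)=(\nu\otimes1_{GX})(1_Y\otimes u).$$
Using (1), we obtain
$$\langle\Gamma_u(\mu),\nu\rangle=\operatorname{Tr}\big((1_Y\otimes u)^*(\nu^*\mu\otimes1_{GX})(1_Y\otimes u)\big)=c\operatorname{Tr}(\nu^*\mu)=c\|\nu\|_2^2>0 .$$
This contradicts (3). ∎

**Proposition 3.** *There exist trees $s,s'$ with $n,n'\ge2$ leaves, an integer $d\ge0$, and a forest $q$ with $n-1$ roots and $n'-1+d$ leaves, such that $y=E(\Phi(s))$ and $y'=E'(\Phi(s'))$ satisfy*
$$D:=(y'^*\odot1_d)(1_1\odot\Phi(q))\,y\ne0 .$$

*Proof.* By the mirror of Lemma 2 with $m=1_2$, there is $k\ge0$ with $y'=E'(\Phi(r_{k+1}))\ne0$. Put
$$z=y'^*(1_1\odot\Phi(r_k)):X_2\to X .$$
Then $zR=y'^*\Phi(r_{k+1})$ has trace $\|y'\|_2^2$, so $zR\ne0$.

Put $\rho=E'(z^*z)$ and $m=E(\rho)$. By Lemma 1(d) and its mirror, $m\geq 0$ and $mR\ne0$. Lemma 2 now gives $i\ge0$ such that $y=E(\Phi(\ell_{i+1}))$ satisfies $(m\odot1_i)y\ne0$.

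The endomorphism $y^*(\rho\odot1_i)y$ of $X$ is a scalar, so it is fixed by $E$. By Lemma 1(c),
$$y^*(\rho\odot1_i)y=y^*(m\odot1_i)y\ne0 .$$
Since $\rho$ is a Cesàro limit of the $\Lambda'^j(z^*z)$, there is $j$ with $y^*(\Lambda'^j(z^*z)\odot1_i)y\ne0$.

By (2), $\Lambda'^j(z^*z)=z_j^*z_j$, where $z_j=(z\odot1_j)(1_1\odot\Phi(\ell_j))$. Thus $(z_j\odot1_i)y\ne0$. This morphism is $D$ for $s=\ell_{i+1}$, $s'=r_{k+1}$, $d=i+j$ and $q=(q_1,|^i)$, where $q_1$ is $\ell_j$ with $r_k$ grafted on its first leaf. ∎

## 4. Proof of Theorem A

Fix a module $V$. Define $H_k$ in the same way as $H=H_1$, using forests with $k$ roots in place of trees. Two forests $f,f'$, with $k$ and $k'$ roots and equally many leaves, define a unitary
$$\pi(f'/f):H_k\to H_{k'},\qquad[pf,v]\mapsto[pf',v].$$
Products and adjoints of such unitaries have the same form. Their weakly closed spans $M_{k',k}\subset B(H_k,H_{k'})$ therefore satisfy
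$$M_{k'',k'}M_{k',k}\subset M_{k'',k},\qquad M_{k',k}^*=M_{k,k'},\qquad M_{1,1}=\pi(F)''.$$

### Insertion operators

Let $y:X\to X_n$ be $\Lambda$-fixed, and let $p$ be a forest with $k$ roots and $l$ leaves. Then
$$(1_{l-1}\odot y)\Phi(p)=(\Phi(p)\odot1_{n-1})(1_{k-1}\odot y),\tag{4}$$
$$(\Phi(p)^*\odot1_{n-1})(1_{l-1}\odot y)=(1_{k-1}\odot y)\Phi(p)^*.\tag{5}$$
It suffices to check these when $p$ has one caret. If the caret is at the last root, they are Lemma 1(b) for $y$ and the adjoint of Lemma 1(b) for $y^*$. Otherwise the morphisms act on different strands.

By (4), there is a well-defined bounded operator $C_y:H_1\to H_n$ with
$$C_y[t,v]=[(t,|^{n-1}),(1_{l-1}\odot y)v],$$
where $t$ has $l$ leaves.

For a $\Lambda'$-fixed $y':X\to X_n$, the mirror operator is $C'_{y'}[t,v]=[(|^{n-1},t),(y'\odot1_{l-1})v]$. Its adjoint is given by
$$(C'_{y'})^*[(p,t),w]=[t,(y'^*\odot1_{l-1})(\Phi(p)^*\odot1_l)w],\tag{6}$$
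where $p$ has $n-1$ roots. Indeed, the right side is independent of the representative, by the mirror of (5). The adjoint relation is immediate once both vectors are written with the same tree $t$.

**Lemma 4.** *Let $s$ be a tree with $n$ leaves and let $y=E(\Phi(s))$. Then $C_y$ is the weak limit of the Cesàro means of a sequence $\pi(f_j'/f_j)$, where the forests depend only on $s$. In particular, $C_y\in M_{n,1}$. The same holds for $C'_{y'}$ with $y'=E'(\Phi(s))$.*

*Proof.* Write $t*s$ for $t$ with $s$ grafted on its last leaf. Put
$$U_j=\pi\big((r_j,|^{n-1})/(r_j*s)\big):H_1\to H_n .$$
Take vectors $\xi$ and $\eta$ in the algebraic inductive limits defining $H_1$ and $H_n$. After refining, we can write $\xi=[t,v]$ and $\eta=[(t,p),w]$ with the same tree $t$. Suppose that $t$ has $l$ leaves, the last of depth $h$.

For $j=h+i$ with $i\ge0$, the tree $t*r_i$ is obtained from $r_j$ by grafting trees on leaves other than the last. Writing $\xi$ at the tree $t*r_i*s$, we find
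$$U_j\xi=\Big[(t*r_i,|^{n-1}),\ \Big(1_{l-1}\odot\big((1_i\odot\Phi(s))\Phi(r_i)\big)\Big)v\Big].$$
Compute its inner product with $\eta$ at the forest $(t*r_i,p)$. The morphisms $\Phi(r_i)$ and $\Phi(p)$ used in this refinement act on different strands. So (2) gives
$$\langle U_j\xi,\eta\rangle=\Big\langle\big[(t,|^{n-1}),\big(1_{l-1}\odot\Lambda^i(\Phi(s))\big)v\big],\eta\Big\rangle .$$
The Cesàro means of these numbers converge to $\langle C_y\xi,\eta\rangle$. Since the $U_j$ are unitary, weak convergence follows by density. The last assertion is the mirror statement. ∎

### Proof of A(1)

First consider the projection $P=P_|$, given by $P[t,v]=[\,|\,,\Phi(t)^*v]$.

Take $y,y',q,d,D$ from Proposition 3, and a tree $t'$ with $d+1$ leaves. The forests $(|,q)$ and $(|^{n'-1},t')$ have equally many leaves. Put
$$U=\pi\big((|^{n'-1},t')/(|,q)\big),\qquad S=(C'_{y'})^*\,U\,C_y .$$
By Lemma 4, $S\in\pi(F)''$. For a tree $t$ with $l$ leaves,
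$$UC_y[t,v]=\big[(t,|^{n'-2},t'),\,(1_l\odot\Phi(q))(1_{l-1}\odot y)v\big].$$
Applying (6) and then (5) gives
$$S[t,v]=\big[t',(y'^*\odot1_d)(\Phi(t)^*\odot\Phi(q))(1_{l-1}\odot y)v\big]=[t',D\,\Phi(t)^*v].$$
Since $X$ is simple and $D\ne0$, we have $D^*D=c1_X$ with $c>0$. Hence $S^*S=cP$. Thus $P\in\pi_V(F)''$ for every module $V$.

We now localize this statement by changing the module. Let $t$ have $k$ leaves, and let $I$ be its $i$-th leaf. Let $P_I$ be the projection onto the closed span of all vectors $[u,v]$ such that $I$ is a leaf of $u$. For $g\in F$, let $g_I$ be its affinely rescaled copy supported on $I$.

Let $\tilde V_n\subset H_{k+n-1}$ be the closure of the set of vectors $[(f,|^n,f'),v]$, where $f$ has $i-1$ roots and $f'$ has $k-i$ roots. Let a morphism $x:X_n\to X_m$ act by
$$[(f,|^n,f'),v]\mapsto[(f,|^m,f'),(1\odot x\odot1)v].$$
This commutes with refinements of $f$ and $f'$, and has norm at most $\|x\|$. So $\tilde V$ is a module.

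The map
$$\big[s,[(f,|^n,f'),v]\big]\mapsto[(f,s,f')t,v]$$
is a unitary from the space of $\pi_{\tilde V}$ onto $H$. It carries $\pi_{\tilde V}(g)$ to $\pi_V(g_I)$, and $P$ to $P_I$. Therefore $P_I\in\pi_V(F)''$.

Explicitly, $P_I$ replaces the subtree $s$ at $I$ by a leaf and applies $\Phi(s)^*$ to the corresponding strands. Hence the projections attached to the leaves of $t$ commute, and
$$P_t=\prod_{I\text{ leaf of }t}P_I.\tag{7}$$
This proves A(1). ∎

We record a consequence of the localization. Since $P\pi(g)P=\varphi(g)P$ for every module,
$$P_I\,\pi(g_I)\,P_I=\varphi(g)P_I.\tag{8}$$
For $I_n=[1-2^{-n},1]$, the projections $P_{I_n}$ increase to $1$. So (8) gives Jones' weak limit formula [J3]:
$$\pi(g_{I_n})\longrightarrow\varphi(g)1\quad\text{weakly}.\tag{9}$$

### Proof of A(2)–(4)

(2) For $V=V^X$, the projection $P$ has range $\mathbb C\Omega$. Let $T$ commute with the vacuum representation, and extend it by zero to $H$. Then $T$ commutes with $P$, so $T\Omega\in\mathbb C\Omega$. By cyclicity, $T$ is a scalar on the vacuum representation.

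(3) Apply A(1) to $V\oplus V'$. An intertwiner $T$ commutes with the $P_t$, so $T[t,v]=[t,T_tv]$ for operators $T_t$ of norm at most $\|T\|$.

Commutation with $\pi(t/s)$ shows that $T_t=T_n$ depends only on the number $n$ of leaves. Compatibility with refinement gives $T_{n+1}R_i=R_iT_n$. The same argument for $T^*$ gives $T_nR_i^*=R_i^*T_{n+1}$. Conversely, any such bounded sequence defines an intertwiner.

(4) Let $K\ne0$ be a closed invariant subspace, and choose $t$ with $P_tK\ne0$. Then $P_t|_K$ is a nonzero finite rank projection in the von Neumann algebra generated by $F$ on $K$. It dominates a minimal projection of that algebra. Any nonzero vector in the range of a minimal projection generates an irreducible subrepresentation.

By Zorn's lemma, $H$ is a direct sum of irreducible subrepresentations. If $P_t$ is nonzero on one summand, then it is nonzero on every equivalent summand. The multiplicity is therefore at most the rank of $P_t$. ∎

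**Remark.** Simplicity of $X$ cannot be omitted. In finite dimensional Hilbert spaces, take $G=\mathbb C$ and $X=K_0\oplus K_1$ with $\dim K_0=\dim K_1=2$. Let $R$ be an isometry of $X$ onto $K_0\otimes K_1$.

For a nontrivial tree $t$, the range of $\Phi(t)$ then records which leaves are left children and which are right children. Two consecutive leaves are siblings exactly when the first is a left child and the second is a right child. Hence $\Phi(t)^*\Phi(s)=0$ for every nontrivial reduced pair. Every nonzero vector $[\,|\,,v]$ thus generates the regular representation of $F$.

## 5. Proof of Theorem B

We have $A^*A=B^*B=\delta1_X$ and $A^*B=1_X$. Define the scalars
$$\alpha=A^*R=a\delta+b,\qquad\beta=B^*R=a+b\delta .$$
They satisfy $\bar a\alpha+\bar b\beta=R^*R=1$.

Expand both copies of $R$ in the definition of $\Lambda(x)$. The term with two $B$'s is $\delta x$, and each mixed term is $x$. The term with two $A$'s is $1_X$ tensored with the left partial trace of $x$. This equals $\delta E_0(x)$, where $E_0$ is the orthogonal projection onto $1_X\otimes\operatorname{Hom}(Z,Z')$.

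The normalization of $R$ therefore gives
$$\Lambda=\lambda\,\mathrm{id}+(1-\lambda)E_0,\qquad \lambda=1-\delta|a|^2=\frac{\delta|\beta|^2-1}{\delta^2-1}.\tag{10}$$
The last equality uses $|\beta|^2=\delta-(\delta^2-1)|a|^2$.

As $a\ne0$, we have $\lambda<1$, and so $E=E_0$. As $\delta^2\ge2$, we have $\lambda\ge-1$, with equality only if $\delta=\sqrt2$ and $\beta=0$. The mirror statements exchange $a$ with $b$ and $\alpha$ with $\beta$. In particular,
$$E(R)=\frac\alpha\delta A,\qquad E'(R)=\frac\beta\delta B.\tag{11}$$

### Irreducibility

Let $\mathcal D$ consist of the linear combinations of words in the $R_i$ and $R_i^*$. It is closed under composition, adjoints and $\odot$. It contains $\Lambda(R)=R_1^*R_2R$ and $\Lambda'(R)=R_2^*R_1R$.

By (10), its mirror and (11), $\mathcal D$ contains $\alpha A$ and $\beta B$. At least one of $\alpha,\beta$ is nonzero. Since $\mathcal D$ also contains $aA+bB$ and $ab\ne0$, it contains both $A$ and $B$.

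The morphisms $1_i\odot A\odot1_j$ and $1_i\odot B\odot1_j$ insert a cup in every possible position. Every Temperley–Lieb diagram from $X_m$ to $X_n$ is a product of these and their adjoints. So $\mathcal D$ contains all morphisms between the $X_n$. By A(3), every intertwiner $\pi_{V^W}\to\pi_{V^{W'}}$ comes from a module map $(T_n)$.

Choose an isometry $\iota:W\to X_n$. Every $v\in\operatorname{Hom}(W,X_m)$ equals $(v\iota^*)\iota$, so
$$T_m(v)=v\circ\big(\iota^*T_n(\iota)\big),\qquad\text{with }\iota^*T_n(\iota)\in\operatorname{Hom}(W',W).$$
Thus the intertwiner is a scalar if $W=W'$, and zero if $W\not\cong W'$. This proves B(1), and also B(2) for fixed $R$.

### Classification

Suppose $\delta=\delta'$ and $b/a=b'/a'$. Then $R'=\zeta R$ with $|\zeta|=1$. As observed in [ABC], multiplication by $\zeta^{n-1}$ on $V_n$ gives an equivalence between the representations for $R$ and $R'$.

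By (9), equivalent representations have the same function $\varphi$. It remains to recover $\delta$ and $b/a$ from $\varphi$.

On the space of $\pi_{V^X}$, consider
$$L=\pi(r_1/|^2)\,C_{E(R)},\qquad L'=\pi(r_1/|^2)\,C'_{E'(R)} .$$
By Lemma 4, these are weak limits of the images of two sequences in $\mathbb C[F]$ that do not depend on $(\delta,a,b)$. We have $L\Omega=[r_1,E(R)]$ and $L'\Omega=[r_1,E'(R)]$. Taking iterated limits, we see that $\varphi$ determines the three numbers
$$\|L\Omega\|^2=\frac{|\alpha|^2}\delta,\qquad\|L'\Omega\|^2=\frac{|\beta|^2}\delta,\qquad\langle L\Omega,L'\Omega\rangle=\frac{\alpha\bar\beta}{\delta^2}.$$

If $\alpha\beta\ne0$, then
$$\delta=\frac{\|L\Omega\|\,\|L'\Omega\|}{|\langle L\Omega,L'\Omega\rangle|},\qquad\frac\alpha\beta=\delta\,\frac{\langle L\Omega,L'\Omega\rangle}{\|L'\Omega\|^2}.$$
If $\beta=0$, then $|a|^2=\delta/(\delta^2-1)$ and $\alpha=a(\delta^2-1)/\delta$. Hence $\|L\Omega\|^2=1-\delta^{-2}$, which determines $\delta$. The case $\alpha=0$ is symmetric.

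In every case $\varphi$ determines $\delta$ and the point $[\alpha:\beta]$ of the projective line. The linear map $(a,b)\mapsto(\alpha,\beta)$ has determinant $\delta^2-1\ne0$, so $b/a$ is determined as well. This proves B(2).

### Stabilizers

Let $g=t/s\ne1$ be a reduced pair with $n$ leaves, and suppose $|\varphi(g)|=1$. By equality in the Cauchy–Schwarz inequality, $\Phi(t)$ is a unimodular multiple of $\Phi(s)$.

Choose leaves $i,i+1$ that are siblings in $s$, and put $e=RR^*$. The projection $1_{i-1}\odot e\odot1_{n-i-1}$ fixes $\Phi(s)$, hence also $\Phi(t)$.

In $t$, let these two leaves be at distances $j+1$ and $k+1$ from their nearest common ancestor. The pair is reduced, so $j+k\ge1$. Cancel the subtrees hanging off the two paths, and use (2) and the simplicity of $X$. This gives
$$1_X=\Phi(t)^*(1_{i-1}\odot e\odot1_{n-i-1})\Phi(t)=R^*\,\Lambda^j\Lambda'^k(e)\,R .$$
Taking traces, we obtain $\langle\Lambda^j\Lambda'^k(e),e\rangle=\delta=\|e\|_2^2$.

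The contractions $\Lambda$ and $\Lambda'$ commute on $\operatorname{End}(X_2)$, since they act at different strands. By mirror symmetry, assume $j\ge1$. Then $\|\Lambda(e)\|_2=\|e\|_2$. By (10), either $\lambda=-1$ or $e=E_0(e)$.

In the first case, $\delta=\sqrt2$ and $\beta=0$.

In the second case, $e=1_X\otimes e'$ for a projection $e'\in\operatorname{End}(\bar XX)$ of trace $1$. This algebra is two dimensional. Its minimal projections are the Jones projection, of trace $1$, and its complement, of trace $\delta^2-1$. If $e'$ were the Jones projection, then $R\in\mathbb CA$, contradicting $b\ne0$. So $e'$ is the complement. Hence $\delta=\sqrt2$ and $\alpha=A^*eR=0$.

Thus $\delta=\sqrt2$ and $\alpha\beta=0$. These are exactly the two excluded parameters, which proves the first assertion of B(3).

Finally, suppose that for a non-excluded parameter some $\pi=\pi^{\delta,W}_{a,b}$ is induced from a finite dimensional representation of a subgroup. Let $Q$ be the finite rank projection onto the fibre over the identity coset. For each $h\in F$, the operator $Q\pi(h)Q$ has norm $0$ or $1$.

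By (9), $Q\pi(g_{I_n})Q\to\varphi(g)Q$ in norm, so $|\varphi(g)|\in\{0,1\}$ for all $g$. By the first assertion, $\varphi$ then vanishes off the identity. The vacuum representation is therefore the regular representation, contradicting A(2). ∎

## 6. Proof of Theorem C

Let $\psi$ be a state on $B(H)$ invariant under conjugation by $\pi(F)$.

**Step 1: $\psi(P_I)=0$ for every standard dyadic interval $I$.**

By A(2) and the hypothesis, the vacuum representation has no nonzero finite dimensional subrepresentation. It is therefore weakly mixing: any finitely many of its matrix coefficients can be made simultaneously small.

Given $N$, we can thus choose $g_1,\dots,g_N\in F$ inductively so that $|\varphi(g_i^{-1}g_j)|\le1/N$ for $i\ne j$. Put $S_i=\pi((g_i)_I)P_I$. By (8),
$$\Big\|\sum_iS_iS_i^*\Big\|=\big\|(S_i^*S_j)_{i,j}\big\|\le2 .$$
Invariance of $\psi$ gives $N\psi(P_I)\le2$. Since $N$ is arbitrary, $\psi(P_I)=0$.

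**Step 2: an invariant mean on a free $F$-set.**

If $J\subset I$, then $P_I\le P_J$. If $I$ and $J$ have disjoint interiors, they are leaves of a common tree. Hence all the $P_I$ commute. For a tree $u$, put
$$Q_u=P_u\prod_{J\text{ internal vertex of }u}(1-P_J).$$
Given two distinct trees, some leaf of one is an internal vertex of the other. So the $Q_u$ are pairwise orthogonal. By (7) and monotonicity, $P_t$ is the sum of the $Q_u$ over the trees $u$ refined by $t$. Therefore $\sum_uQ_u=1$.

Let $\mathcal G$ be the set of increasing piecewise linear homeomorphisms $[0,n]\to[0,1]$, for all $n\ge1$. The group $F$ acts freely on $\mathcal G$ by composition. Identify a tree with the element of $\mathcal G$ mapping each $[i-1,i]$ affinely onto its $i$-th leaf. Then
$$\mathfrak m(\mathcal S)=\psi\Big(\sum_{u\in\mathcal S,\ u\text{ a tree}}Q_u\Big)$$
is a finitely additive probability measure on all subsets of $\mathcal G$.

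For a tree $s$, let $\mathcal T_s$ be the set of trees $fs$ such that no tree of the forest $f$ is trivial. We have
$$\sum_{u\in\mathcal T_s}Q_u=\prod_{I\text{ leaf of }s}(1-P_I).$$
So $\mathfrak m(\mathcal T_s)=1$ by Step 1.

Let $g=t/s$. Then $g\cdot fs=ft$, so $g\mathcal T_s=\mathcal T_t$. For $fs\in\mathcal T_s$, the factors of $Q_{fs}$ indexed by internal vertices of $s$ are redundant, by monotonicity. Every other factor is indexed by an interval $J$ contained in a leaf of $s$. For such $J$ we have $\pi(g)P_J\pi(g)^*=P_{g(J)}$.

Hence $\pi(g)Q_{fs}\pi(g)^*=Q_{ft}$. Consequently, for every $\mathcal S\subset\mathcal G$,
$$\mathfrak m(g\mathcal S)=\mathfrak m\big(g(\mathcal S\cap\mathcal T_s)\big)=\mathfrak m(\mathcal S\cap\mathcal T_s)=\mathfrak m(\mathcal S).$$
A group with an invariant mean on a free action is amenable. ∎

Almost invariant unit vectors give a conjugation invariant state, as a weak-$*$ limit point of their vector states. By B(1), every $\pi^\delta_{a,b}$ with $ab\ne0$ contains the spaces $\operatorname{Hom}(X,X_n)$, whose dimensions are unbounded. Theorem C therefore applies to all of them, including $\ell^2(F/\vec F)$. This gives the consequences stated in the introduction.
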